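\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}

\title{A Short Proof of K\"ose's Theorem on Amphichiral Symmetric Unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"ose proved that an amphichiral symmetric union of a knot $J$ with one twist region is the connected sum of $J$ and its mirror image. We give a short proof that treats all partial knots at once. It rests on two observations about the double branched cover: two fibers near the twist region have nonzero linking number, and a Dehn twist of a torus commutes with no orientation-reversing map. We also determine the orientations of the summands.
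\end{abstract}

\maketitle

\section{Introduction}

How much of the symmetry of a knot survives a local change? The connected sum $J\#-J$ of a knot and its mirror image has a diagram that is invariant under a reflection. Inserting half twists along the axis of this diagram produces a \textit{symmetric union} with \textit{partial knot} $J$. These ribbon knots were introduced by Kinoshita and Terasaka \cite{KT57} with one twist region, and by Lamm \cite{La00} with several. The twists destroy the symmetry of the diagram, but it is much less clear what they do to the symmetry of the knot.

\begin{question*}
When is a symmetric union with one twist region amphichiral?
\end{question*}

Tanaka \cite{Ta15} showed that such an amphichiral knot has the same Jones polynomial as $J\#-J$. He pointed out that a nontrivial example with $J$ unknotted would therefore be a nontrivial knot with trivial Jones polynomial. K\"ose answered the question completely, and so ruled this out.

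\begin{mainthm}[\cite{Ko21}]\label{ThmA}
A symmetric union $K=(D_J\cup -D_J)(n)$ is amphichiral if and only if $K=J\#-J$.
\end{mainthm}

Knots in this statement are unoriented, so a connected sum is specified only up to reversing its summands. This reading is necessary; see the remark at the end of the paper. We prove the following sharper statement, which keeps track of orientations. In it, $\Sigma(K)$ is the double branched cover, $J^r$ is the reverse of $J$, and $-J$ is the reversed mirror image. The tangle $t$ is the part of $K$ that lies to the left of the mirror and outside the twist region.

\begin{mainthm}\label{ThmB}
Let $K=(D_J\cup -D_J)(n)$ with $n\neq 0$. The following are equivalent.
\begin{enumerate}[(1)]
\item $K$ is amphichiral.
\item $\Sigma(K)$ has an orientation-reversing homeomorphism.
\item $t$ is an integer tangle with possibly trivial knots $J_1$ and $J_2$ tied in its two arcs.
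\end{enumerate}
When they hold, $J=J_1\#J_2$ and $K=J'\#-J'$, where $J'=J$ if $n$ is even and $J'=J_1\#J_2^r$ if $n$ is odd.
\end{mainthm}

The two main consequences drawn in \cite{Ko21} follow at once.

\begin{corollary}
An amphichiral symmetric union of the unknot with one twist region is trivial. Every symmetric union presentation of a nontrivial prime amphichiral knot has at least two twist regions.
\end{corollary}

For other lower bounds on the number of twist regions see Brejevs and Feller \cite{BF24}. For a ribbon knot with no symmetric union presentation at all see Boileau, Kitano and Nozaki \cite{BKN26}.

The proof in \cite{Ko21} has two parts. For trivial $J$, it uses either Tao's theorem on cosmetic surgeries on composite knots \cite{Tao19} or the fact that Khovanov homology detects the unknot \cite{KM11}. For nontrivial $J$, it reduces to prime $K$ by the structure theorem for composite symmetric unions \cite{Ta19,Ko20}. It then examines five cases, using the classification of Seifert fibrations, a count of Dehn twists along cycles of boundary tori, and matrix computations.

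We keep K\"ose's splitting of $\Sigma(K)$ and her observation that the twist region lies at the center of the JSJ-tree; JSJ-decompositions were used in a similar way by Tao. Our lens space computation is also essentially hers, and McCullough's theorem below plays the part that Johannson's finiteness theorem plays in her proof. The simplification is in what happens at the center. If the center is a Seifert piece, one linking number gives the contradiction, whatever the value of $n$ and whether or not the piece is closed. This is a form of the classical fact that a nonzero Euler number obstructs reversing the orientation \cite{NR78}, but no Seifert invariants need to be computed or compared. If the center is a torus, we compose the given homeomorphism with the mirror map and obtain an impossible relation for a Dehn twist. The partial knot plays no role, and none of the results of \cite{Tao19,KM11,Ta19,Ko20,Ko21} is used.

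\subsection*{Organization}
Section \ref{S2} describes the double branched cover and states the results we quote. Section \ref{S3} contains the main argument, for tangles without local knots. In Section \ref{S4} we put the local knots back and prove Theorems \ref{ThmA} and \ref{ThmB}.

\section{Definitions and set up}\label{S2}

\subsection{Symmetric unions and tangles}
A \textit{tangle} is a pair of disjoint arcs properly embedded in a ball, with two western and two eastern endpoints. We use Conway's notation. Thus $0$ is two horizontal arcs and $\frac10$ is two vertical arcs. The \textit{integer tangle} $k$ has $k$ horizontal half twists, and $\frac1n$ has $n$ vertical half twists. The sum $+$ places tangles side by side, and the closure $N(\cdot)$ joins the two top endpoints and the two bottom endpoints. A \textit{local knot} is a ball meeting the tangle in a single knotted arc.

Place a diagram $D_J$ of $J$ to the left of a mirror sphere $\mathcal S$, and form the symmetric connected sum $D_J\#-D_J$. Let $B$ be a symmetric ball on the axis that meets this diagram in the tangle $\frac10$. The symmetric union $K=(D_J\cup -D_J)(n)$ is obtained by replacing that tangle with $\frac1n$. The part of $K$ to the left of $\mathcal S$ and outside $B$ is a tangle $t$, with its eastern endpoints on $\partial B$ and its western endpoints on $\mathcal S$. Writing $\bar t$ for its reflection, we have
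\[
K=N\big(t+\tfrac1n+\bar t\,\big),\qquad J\#-J=N\big(t+\tfrac10+\bar t\,\big),\qquad J=N\big(t+\tfrac10\big).
\]
From now on $t$ may be any tangle for which $N(t+\frac10)$ is a knot, and $n\ne 0$.

\subsection{The double branched cover}
Put $M=\Sigma(K)$. The double branched cover of a knot has finite first homology of odd order. Hence linking numbers in $M$ are defined in $\Q$, and every closed surface in $M$ separates. In particular, $M$ contains no Klein bottle.

Let $Y$ be the double branched cover of $t$, let $\bar Y$ be that of $\bar t$, and let $T=\partial Y$. The circle that separates the western from the eastern endpoints lifts to a slope $\mu$ on $T$. Dehn filling along it gives $Y(\mu)=\Sigma(J)$.

The double branched cover of the link $N(t+0+\bar t)$ is the double $Y\cup_T\bar Y$. In it, $B$ lifts to a tubular neighborhood $V$ of a curve of slope $\mu$ on $T$. Let $X$ be the exterior of $V$. The curves $T\cap\partial X$ have slope $\frac10$ on $\partial X$, and we call this slope $\mu$ as well. By the Montesinos trick \cite{Mo75},
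\[
X(\mu)=\Sigma(J\#-J)\qquad\text{and}\qquad M=X\cup V_n,
\]
where $V_n$ is a solid torus whose meridian meets $\mu$ in $|n|$ points and the meridian of $V$ in one point. Performing this surgery inside a collar $T\times I$ gives
\[
M=Y\cup C\cup \bar Y,
\]
where $C$ is the surgered collar. The fibration of $T\times I$ by copies of $\mu$ extends over $V_n$. So $C$ is Seifert fibered over an annulus, and the core of $V_n$ is a fiber of order $|n|$.

If $|n|=1$, the surgery amounts to cutting along $T$ and regluing by a Dehn twist. In that case we write $M=Y\cup_T\bar Y$. The mirror map is then an orientation-reversing homeomorphism $r\colon Y\to\bar Y$ whose restriction to $T$ is a Dehn twist $\delta$ along $\mu$, of one handedness or the other.

\subsection{Results from 3-manifold topology}
All 3-manifolds are compact, connected and oriented. We use the uniqueness of the prime decomposition of closed oriented 3-manifolds \cite{Mi62}. We also use that the lens space $L(a,b)$ has an orientation-reversing homeomorphism only if $b^2\equiv-1 \pmod a$ \cite{Re35}. Besides these we need four standard theorems.

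\begin{theorem}[{\cite[Theorem 5]{Li81}}]\label{Lickorish}
If $t$ has no local knots, then either $t$ is rational and $Y$ is a solid torus, or $Y$ is irreducible with incompressible boundary.
\end{theorem}

\begin{theorem}[{\cite{JS79,Jo79}; see \cite[Section 1.6]{AFW15}}]\label{JSJ}
Let $W$ be an irreducible 3-manifold whose boundary is empty or consists of incompressible tori, and which is not $T^2\times I$ or a torus bundle. Up to isotopy there is exactly one family of disjoint incompressible tori in $W$, the JSJ-tori, such that
\begin{enumerate}[i.]
\item each complementary piece is atoroidal or Seifert fibered, and none is $T^2\times I$;
\item no torus of the family has Seifert fibrations with the same fiber slope on its two sides.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Corollary 3.12]{JWW01}}]\label{Seifert}
Let $Z$ be a Seifert fibered space that contains no Klein bottle and is not $S^1\times D^2$, $T^2\times I$, $T^3$ or a lens space (including $S^3$ and $S^1\times S^2$). Then the fibration of $Z$ is unique up to isotopy. In particular, every homeomorphism of $Z$ is isotopic to a fiber-preserving one.
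\end{theorem}

The other exceptions listed in \cite{JWW01} all fiber over nonorientable surfaces, and so contain Klein bottles.

\begin{theorem}[\cite{Mc06}]\label{McCullough}
Let $W$ be an irreducible 3-manifold bounded by one torus. If a homeomorphism of $W$ restricts on $\partial W$ to a nonzero power of a Dehn twist, then $W$ is a solid torus.
\end{theorem}

\section{The case where the tangle has no local knots}\label{S3}

This section proves the following.

\begin{theorem}\label{ThmC}
If $t$ has no local knots and is not an integer tangle, then $M$ has no orientation-reversing homeomorphism.
\end{theorem}

We assume these hypotheses on $t$ throughout the section. We first find a part of $M$ that every homeomorphism preserves, and then show that the orientation cannot be reversed there.

\subsection{The center of the JSJ-tree}
We extend the fibration of $C$ into $Y$, using Theorem \ref{Lickorish}.

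If $Y$ is a solid torus, then $\mu$ winds $p=|H_1(\Sigma(J))|$ times around it. Here $p$ is odd, and $p\neq1$ because $t$ is not an integer tangle. So $p\geq3$, and $Y$ has a fibration with fiber $\mu$ and one singular fiber of order $p$. We put $P=Y$.

If $Y$ is not a solid torus, consider its JSJ-piece containing $\partial Y$. Let $P$ be this piece if it has a Seifert fibration with fiber $\mu$, and let $P=\emptyset$ otherwise.

In either event $Z=P\cup C\cup\bar P$ is Seifert fibered. There are three cases.
\begin{enumerate}[I.]
\item $|n|=1$ and $Y$ is a solid torus.
\item $|n|=1$ and $P=\emptyset$.
\item All remaining possibilities.
\end{enumerate}

\begin{lemma}\label{Lcenter}
Any homeomorphism $h$ of $M$ can be isotoped to preserve $T$ in Case II, and to preserve $Z$ and its fibration in Case III.
\end{lemma}

\begin{proof}
We first check that Theorem \ref{Seifert} applies to $Z$ in Case III. As $Z\subset M$, it contains no Klein bottle and is not $T^3$. It has an even number of boundary tori, so it is not a solid torus. It is not $T^2\times I$, since that would force $|n|=1$ and $P$ to be empty or $T^2\times I$. It is not a lens space, since if it is closed then it contains either the incompressible torus $\partial Y$ or three singular fibers, of orders $p,p,|n|$. Thus in Case III it suffices to arrange $h(Z)=Z$, and we may assume $Z\neq M$.

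Now in both cases $Y$, $C$ and $\bar Y$ are irreducible with incompressible boundary. So $M$ is irreducible, and their incompressible tori remain incompressible in $M$. Take the JSJ-tori of $Y$ and of $\bar Y$. Add $T$ in Case II, and add $\partial C$ in Case III if $P=\emptyset$.

This family satisfies condition i of Theorem \ref{JSJ}, and condition ii needs checking only along $T$ or $\partial Z$. Along $\partial Z$ it holds by condition ii for $Y$ if $P\ne\emptyset$, and by the definition of $P$ otherwise. Along $T$, suppose that the adjacent piece of $Y$ is Seifert fibered. Its fiber slope $\phi$ is unique by Theorem \ref{Seifert}, and $\phi\neq\mu$. The fiber slope on the other side is then $\delta(\phi)\neq\phi$. So we have found the JSJ-tori of $M$, and we may isotope $h$ to preserve their union.

These tori separate, so their dual graph is a finite tree. Its center, the common midpoint of its longest paths, is fixed by every automorphism. Exchanging the pieces of $Y$ with those of $\bar Y$ is an automorphism with exactly one fixed point: the midpoint of the edge $T$ in Case II, and the vertex $Z$ in Case III. This point is therefore the center, and $h$ fixes it.
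\end{proof}

\subsection{Fibers and boundary homeomorphisms}
The next two lemmas supply the obstructions for Cases III and II, respectively.

\begin{lemma}\label{Llink}
The fibers of $Z$ can be oriented coherently. Any two distinct regular fibers then have the same linking number $\ell$ in $M$, and $\ell\neq0$.
\end{lemma}

\begin{proof}
The base of $Z$ is orientable because $M$ contains no Klein bottle, so the fibers can be oriented coherently. The regular fibers form a connected surface. Hence any pair of them is isotopic to any other pair, and $\ell$ is well defined.

Choose regular fibers $f\subset X$ and $f'\subset V_n$ on the two sides of $\partial X$, and let $c$ be the core of $V_n$. Since $M$ is a rational homology sphere, $\lk(\cdot,c)\colon H_1(X;\Q)\to\Q$ is an isomorphism. Since $X(\mu)=\Sigma(J\#-J)$ is also a rational homology sphere, the class $[f]=\pm[\mu]$ is nonzero in $H_1(X;\Q)$. Finally, $f'$ is homologous in $V_n$ to $\pm nc$. Therefore $\ell=\pm n\lk(f,c)\ne0$.
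\end{proof}

\begin{lemma}\label{Lrigid}
If $Y$ is not a solid torus, then every orientation-preserving homeomorphism $g$ of $Y$ acts on $H_1(T)$ as $\pm I$.
\end{lemma}

\begin{proof}
The kernel of $H_1(T;\Q)\to H_1(Y;\Q)$ is a line, and $g$ preserves it. So in a suitable basis $g$ acts as $\pm\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. After an isotopy, $g^2$ restricts on $T$ to the $2k$-th power of a Dehn twist. Theorem \ref{McCullough} gives $k=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}
Suppose that $h$ is an orientation-reversing homeomorphism of $M$. In Cases II and III, isotope it as in Lemma \ref{Lcenter}.

\medskip
\textit{Case I.} Let $m,l$ be a meridian and a longitude of $Y$, and write $\mu=qm+pl$. The meridian of $\bar Y$ is
\[
\delta(m)=m\pm p\mu=(1\pm pq)m\pm p^2l .
\]
So $M$ is $L(p^2,1\pm pq)$ up to orientation, and $(1\pm pq)^2\equiv-1\pmod{p^2}$. Reducing modulo $p$ gives $p\mid2$, whereas $p\geq3$.

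\medskip
\textit{Case II.} Let $A$ be the action of $h$ on $H_1(T)$. Write $\delta=\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$ also for the action of $r$.

If $h$ exchanges $Y$ and $\bar Y$, then $r^{-1}h$ and $hr$ are orientation-preserving homeomorphisms of $Y$. By Lemma \ref{Lrigid}, $\delta^{-1}A=\pm I$ and $A\delta=\pm I$. Hence $\delta^2=\pm I$, which is false.

If $h$ preserves $Y$ and $\bar Y$, then $\det A=-1$, and $h^{-1}r^{-1}hr$ is an orientation-preserving homeomorphism of $Y$. By Lemma \ref{Lrigid}, $A\delta A^{-1}=\pm\delta$, and comparing traces shows that the sign is $+$. But a matrix that commutes with $\delta$ has the form $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$, and its determinant is not $-1$.

\medskip
\textit{Case III.} The map $h$ takes a pair of regular fibers of $Z$ to another such pair, and it preserves the orientations of both fibers or reverses both. Since $h$ reverses the orientation of $M$, we get $\ell=-\ell$. This contradicts Lemma \ref{Llink}. \qed

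\section{The case where the tangle may have local knots}\label{S4}

\begin{proof}[Proof of Theorem \ref{ThmB}]
$(1)\Rightarrow(2)$. An orientation-reversing homeomorphism of $(S^3,K)$ lifts to $\Sigma(K)$.

$(2)\Rightarrow(3)$. Untying a local knot of $t$ lowers the genus of $J$. So $t$ is obtained from a tangle $t_0$ without local knots by tying knots $J_1$ and $J_2$ in its arcs. Put $K_0=N(t_0+\frac1n+\bar t_0)$ and $W=\Sigma(J_1)\#\Sigma(J_2)$. Then
\[
\Sigma(K)\cong\Sigma(K_0)\#W\#-W .
\]
If $\Sigma(K)\cong-\Sigma(K)$ as oriented manifolds, uniqueness of the prime decomposition lets us cancel $W\#-W$, and so $\Sigma(K_0)\cong-\Sigma(K_0)$. By Theorem \ref{ThmC}, $t_0$ is an integer tangle.

$(3)\Rightarrow(1)$. If $t_0$ is an integer tangle, its twists cancel those of $\bar t_0$ through the closure. So $K_0=N(\frac1n)$ is the unknot, as is $N(t_0+\frac10)$. Thus $K$ and $J$ are the connected sums of their local knots, and it remains to read off the orientations.

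Orient $J$. Let $\alpha$ be the arc of $t$ that runs toward $B$ and $\beta$ the arc that runs away from it. Say that they carry the oriented knots $J_1$ and $J_2$, so that $J=J_1\#J_2$. Let $\bar\alpha$ and $\bar\beta$ be the reflected oriented arcs. The knot $K$ traverses
\[
\alpha,\ \beta,\ \bar\beta^{-1},\ \bar\alpha^{-1}\quad\text{if $n$ is even},\qquad
\alpha,\ \bar\beta,\ \beta^{-1},\ \bar\alpha^{-1}\quad\text{if $n$ is odd}.
\]
Hence $K=J'\#-J'$, with $J'=J_1\#J_2$ in the first case and $J'=J_1\#J_2^r$ in the second. Such a knot is invariant under a reflection, so it is amphichiral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
If $n=0$, then $K$ is $J\#-J$ and is invariant under a reflection. Let $n\neq0$. If $K$ is amphichiral, Theorem \ref{ThmB} shows that it is $J\#-J$ up to reversing summands. Conversely, if $K=J\#-J$ with any orientations of the summands, then $\Sigma(K)\cong\Sigma(J)\#-\Sigma(J)$ satisfies condition (2), and so $K$ is amphichiral.
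\end{proof}

\begin{remark}
No reversal is needed if $n$ is even, or if one of $J_1$ and $J_2$ is invertible. This covers every trivial or prime $J$. In general, however, the reversal cannot be avoided. Choose prime knots $J_1,J_2$ such that the eight oriented knots $\pm J_i$, $\pm J_i^r$ are distinct. Tie them in the arcs of the tangle $0$, and take $n$ odd. Then $K$ is amphichiral with prime summands $\pm J_1$ and $\pm J_2^r$, while the oriented sum $J\#-J$ has prime summands $\pm J_1$ and $\pm J_2$. By unique factorization \cite{Sch49}, $K$ is neither this oriented sum nor its reverse.
\end{remark}

\end{document}
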